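# Tight Approximation Thresholds for Multi-Agent Contracts under Every Cost Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

We study optimal contracts in the multi-agent binary-action model with gross substitutes (GS) rewards. Feldman, Schlesinger and Shani recently proved that the problem is APX-complete, already for OXS rewards. We determine its approximation threshold for every set $C$ of admissible relative costs. The threshold equals the worst-case loss $\rho(C)$ from posting equal prices to agents of equal cost. A polynomial-time algorithm achieves $\rho(C)+\varepsilon$, and every factor below $\rho(C)$ requires exponentially many queries.

For identical costs we compute the threshold exactly. It is approximately $1.2116$, and beating it is NP-hard even for OXS rewards whose edge weights depend only on the slot. With $k$ distinct costs the threshold is $4/3-2^{-\Theta(k)}$, and with costs within a factor $\kappa$ of each other it is $4/3-\kappa^{-\Theta(1)}$. The lower bounds in these two estimates also hold, as NP-hardness results, for explicitly represented OXS rewards.

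## 1 Introduction

In the multi-agent binary-action model of Dütting et al. [DEFK23], which builds on [BFN06], a principal hires a team for a project that may succeed or fail. Each agent $i$ privately decides whether to work, at cost $c_i$. If the agents in $S$ work, the project succeeds with probability $f(S)$. The principal motivates the agents by promising them shares of her reward.

The share that agent $i\in S$ requires is $c_i/f_i(S)$, where $f_i(S)=f(S)-f(S\setminus\{i\})$ is his marginal contribution. Hiring one agent can therefore make the others more expensive. The principal needs a valuable team whose members all keep large marginal contributions.

The difficulty of finding such a team depends on $f$. Additive rewards admit an FPTAS, and submodular rewards admit a constant-factor approximation [DEFK23]. Between them lie the gross substitutes (GS) functions, including the matching-based OXS functions. Feldman, Schlesinger and Shani [FSS26] proved that the problem is APX-complete for OXS rewards, and gave a $(3.287+\varepsilon)$-approximation for GS rewards. Their reduction has a gap below $1.001$ and uses two costs that differ by a factor of $100$.

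This raises several questions. What is the best achievable factor? Does hardness persist when all agents have the same cost? How does the answer depend on the diversity of the costs? We answer these questions with one characterization that applies to every set of costs.

### 1.1 Our Results

**Every cost set.** Let $C\subseteq\mathbb Q_{\ge0}$ be nonempty. An instance has *type $C$* if its costs lie in $\sigma C$ for some rational $\sigma>0$. For example, type $\{1\}$ means identical positive costs.

One way to form a team is to post prices and take a demand set. Each selected agent then has marginal contribution at least his price, which bounds his share. The *anonymity gap* $\rho(C)$ is the worst-case loss of this method when agents of equal cost get equal prices (Definition 2.2). Its definition does not involve computation, but it is exactly the computational threshold.

**Main Theorem 1** (Tight threshold for **every cost set**; Theorem 3.1). *For every $C$ and $\varepsilon>0$, GS instances of type $C$ admit a polynomial-time $(\rho(C)+\varepsilon)$-approximation. Every constant factor below $\rho(C)$ requires $2^{\Omega(n)}$ value or demand queries. For rewards given by a circuit, no such factor is achievable in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.*

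The algorithm guesses a few large agents and uses the GS exchange property to protect their marginal contributions. The lower bound hides a good team among interchangeable agents. We show that teams of interchangeable agents do no better than anonymous prices.

**Identical costs.** For $1<\alpha<2$, let $\psi_\alpha(x)=2x-\alpha-1-2\ln(x/\alpha)$, and let $\beta=\beta(\alpha)$ be the unique solution of $\psi_\alpha(\beta)=(\beta-1)^2$ with $\beta>\alpha$. Define

$$
\rho_{\rm eq}=\sup_{1<\alpha<2}\ \frac14\left(1+\frac\beta\alpha-\beta\int_\alpha^\beta\frac{(1-1/x)^2}{\psi_\alpha(x)}\,dx\right)^2. \tag{1}
$$

Numerical evaluation gives $\rho_{\rm eq}\approx1.2116$, near $\alpha=1.11$. The proofs use only the formula.

**Main Theorem 2** (Exact threshold for **OXS** rewards with **identical costs**; Theorems 3.1 and 5.1). *With identical costs, GS rewards admit a polynomial-time $(\rho_{\rm eq}+\varepsilon)$-approximation. Every constant factor below $\rho_{\rm eq}$ is NP-hard, even for explicitly represented OXS rewards in which all edges at a slot have the same weight.*

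This strengthens the main theorem of [FSS26] to an optimal factor on a much narrower class. The hard instances consist of tasks with values, and of agents who differ only in which tasks they can perform.

**Heterogeneous costs.** The *spread* of $C$ is the supremum of the ratios between its positive elements, or $1$ if there are none.

**Main Theorem 3** (The effect of **cost diversity**; Theorem 6.1). *As $k$ and $\kappa$ grow,*

$$
\sup_{|C|=k}\rho(C)=\frac43-2^{-\Theta(k)},\qquad \rho([1,\kappa]\cap\mathbb Q)=\frac43-\kappa^{-\Theta(1)}.
$$

*Moreover, $\rho(C)\le4/3$ always, with equality if and only if $C$ has infinite spread. All these lower bounds also hold as NP-hardness results for explicitly represented OXS rewards.*

Thus OXS and GS have the same threshold for identical costs and for every cost set of infinite spread. For the intermediate cost sets we have no closed form for $\rho(C)$, and the instances that match it exactly are GS but need not be OXS.

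### 1.2 Related Work

**Multi-agent contracts.** The closest work is [FSS26], which also gives an EPTAS for weighted matroid rank rewards. Our OXS reduction uses the mechanism identified there: an agent's marginal contribution drops when a teammate can move into his slot. Square-root prices were introduced in [DEFK23]. Enumeration of large agents is standard, and is applied to team contracts in [DLTW26]. Beyond GS, coverage rewards with identical costs are NP-hard to approximate within $1/0.7$ [EFS24], and submodular rewards admit no PTAS even with demand queries [DEFK25].

**Multi-action and constrained contracts.** When agents have several actions, hardness arises already for matroid-based rewards [FGPS26, EFMS26]. Equal-pay contracts [FGPS26] and anonymous contracts [BDLPR26] restrict what the principal may offer. Our contracts are unrestricted, and anonymous prices serve only as a tool.

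**From gaps to hardness.** Main Theorem 1 is in the spirit of results that turn a gap instance into a matching lower bound [Rag08, Von13]. The passage from oracles to circuits through list decoding is due to Dobzinski and Vondrák [DV12]. Our good teams form induced matchings, which also underlie hardness results for pricing [CLN13].

## 2 Model and Preliminaries

**The contract design problem.** An instance consists of a set $A$ of $n$ agents, costs $c_i\ge0$, and a monotone function $f:2^A\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. All input numbers are rational and of polynomial length. By [DEFK23], finding an optimal contract amounts to maximizing

$$
g(S)=(1-t(S))f(S),\qquad\text{where } t(S)=\sum_{i\in S}\frac{c_i}{f_i(S)}.
$$

Here $0/0=0$, and a positive cost divided by zero gives utility $-\infty$. Dividing $f$ and the costs by the same number preserves approximation ratios, so we do not insist on $f\le1$. A $\gamma$-approximation returns a set $S$ with $\gamma g(S)\ge\max g$, in expectation if it is randomized.

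**The reward function.** A function is *OXS* if $f(S)$ is the maximum weight of a matching from $S$ to the *slots* of a weighted bipartite graph. It is *explicitly represented* if the graph is the input. A function is *GS* if for all $X,Y$ and $x\in X\setminus Y$,

$$
f(X)+f(Y)\le f(X-x+y)+f(Y+x-y) \tag{2}
$$

for some $y$ that is either an element of $Y\setminus X$ or nothing. OXS functions are GS, and GS functions are submodular.

A *demand set* at prices $\pi$ maximizes $f(D)-\pi(D)$. Every member $i$ of a demand set satisfies $f_i(D)\ge\pi_i$.

Functions that satisfy (2) and may take the value $-\infty$ are called $M^\natural$-concave. An example is an additive function restricted to the independent sets, or to the bases, of a matroid. We use three standard facts [Mur96, Mur03].

* **(F1)** GS is preserved by restriction, contraction and direct sums. If $H$ is GS on one side of a bipartite graph, then $S\mapsto\max\{H(Q):Q\text{ can be matched into }S\}$ is GS on the other side.
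* **(F2)** Let $f_1,f_2$ be $M^\natural$-concave with a common finite point. If $Q$ maximizes $f_1+f_2$, then for some real vector $\pi$ it maximizes both $f_1-\pi$ and $f_2+\pi$. Given a common finite point, a maximizer can be found in polynomial time with value queries. In particular, value queries simulate demand queries.
* **(F3)** Fix a distribution over the demand sets of a GS function at given prices, and a partition of the ground set. Some demand set meets each part in the expected number of elements, rounded up or down.

Fact (F3) holds because the demand sets and the cardinality bounds define two integral generalized polymatroids, whose intersection is integral [FT88]. We also need two familiar consequences of (2).

**Lemma 2.1.** *Let $D$ be a demand set of a GS function $f$ at prices $\pi$.*

1. *If the price of $j$ is raised, then $D$, $D-j$, or some $D-j+i$ is a demand set at the new prices.*
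2. *If $f_i(T)>\pi_i$ for all $i\in T$, then $|D|\ge|T|$.*

*Proof.* Let $u=f-\pi$, and let $D'$ be a demand set at the new prices. If $j\notin D$ or $j\in D'$, then $D$ is still a demand set. Otherwise (2) gives $u(D)+u(D')\le u(D-j+i)+u(D'+j-i)$, where $i$ may be nothing. The last term is at most $u(D)$, so $D-j+i$ is a new demand set.

For the second part, raise the prices outside $T$ one at a time to prohibitive levels. By the first part we reach a demand set $D''\subseteq T$ with $|D''|\le|D|$. By submodularity, adding a missing element of $T$ would strictly improve it. Hence $D''=T$. ∎

**Anonymous prices.** A *market* $(N,h,c,b)$ is an instance with agents $N$, GS reward $h$ and costs $c$, together with a rational base reward $b\ge0$. Its optimum is $\mathrm{OPT}=\max_S(b+h(S))(1-t(S))$.

**Definition 2.2** (Anonymity gap). An *anonymous lottery* consists of prices $\pi\ge0$, with $\pi_i=\pi_j$ whenever $c_i=c_j$, and a random demand set $D$ at these fixed prices. Its reward and payment are

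$$
R=\mathbb E\,h(D),\qquad P=\mathbb E\sum_{i\in D}\frac{c_i}{\pi_i}.
$$

Let $\mathrm{ANON}$ be the supremum of $(b+R)(1-P)$ over anonymous lotteries. The anonymity gap $\rho(C)$ is the supremum of $\mathrm{OPT}/\mathrm{ANON}$ over markets of type $C$ with $\mathrm{OPT}>0$.

Prohibitive prices give $\mathrm{ANON}\ge b$, so only lotteries with $P\le1$ matter. A market without agents shows that $\rho(C)\ge1$. A *class* is the set of all agents with a given cost.

## 3 The Threshold for Every Cost Set

**Theorem 3.1.** *Fix $C$, $\varepsilon>0$, and consider GS instances of type $C$.*

1. *There is a deterministic polynomial-time $(\rho(C)+\varepsilon)$-approximation using value queries.*
2. *For $1\le\gamma<\rho(C)$, every randomized $\gamma$-approximation makes $2^{\Omega(n)}$ value or demand queries.*
3. *For $1\le\gamma<\rho(C)$, there is no polynomial-time $\gamma$-approximation for rewards given by a circuit, unless $\mathsf{NP}=\mathsf{RP}$.*

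We first handle small agents, then large agents, and then construct the hard instances. We use two facts proved independently in Section 6: $\rho(C)\le4/3$, and equality holds when $C$ has infinite spread.

### 3.1 Small Agents

**Lemma 3.2** (A list of candidates). *Fix $C$ and a rational $\xi\in(0,1)$. There are a constant $k_0\ge1$ and a polynomial-time algorithm with the following property. Given a GS instance $(N,h,c)$ of type $C$ whose singleton values are at most $\delta$, it outputs a list of sets. For all $S\subseteq N$ and all rationals $b\ge0$ and $r$ with $(1+\xi)t(S)<r\le1$, some listed set $T$ has $t(T)\le r$ and*

$$
(b+h(T))(r-t(T))\ \ge\ \frac{(b+h(S))(r-(1+\xi)t(S))}{\rho(C)}-k_0\delta .
$$

*Proof.* **Finite spread.** Group the positive costs into buckets of ratio $1+\xi$, and round each up to the largest cost occurring in its bucket. The rounded costs $\hat c$ still have type $C$, and they form at most a constant number $k$ of classes.

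For each vector $(x_a)$ of class cardinalities, use (F2) to find a set of maximum reward with these cardinalities. Delete one agent from each class that the set meets, and list the result.

Consider an anonymous lottery of the market $(N,h,\hat c/r,b)$, with reward $R$ and payment $P\le1$. Let $\pi_a$ be its class prices and $\bar x_a$ its expected cardinalities. By (F3), some demand set has cardinalities $x_a\in\{\lfloor\bar x_a\rfloor,\lceil\bar x_a\rceil\}$. The set $D$ computed for these cardinalities is then a demand set too. Since $\pi_a\le\delta$ whenever $\bar x_a>0$,

$$
h(D)=R+\sum_a\pi_a(x_a-\bar x_a)\ge R-k\delta.
$$

The listed set $T\subseteq D$ has at most $\bar x_a$ agents of class $a$, each with marginal contribution at least $\pi_a$. Hence $t(T)\le rP$ and $h(T)\ge R-2k\delta$, so

$$
(b+h(T))(r-t(T))\ge r(b+R)(1-P)-2k\delta.
$$

The list is finite, so some listed set with $t(T)\le r$ achieves $r\cdot\mathrm{ANON}-2k\delta$. The claim follows because $r\cdot\mathrm{OPT}\ge(b+h(S))(r-(1+\xi)t(S))$.

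**Infinite spread.** Here $\rho(C)=4/3$. We may assume $h(N)>0$. Call prices *balanced* if, for some $\lambda>0$, they satisfy $\lambda^2c_i\le\pi_i^2\le(1+\xi)\lambda^2c_i$ for all $i$. For balanced prices, AM–GM and submodularity give

$$
\pi(S)\le\sum_{i\in S}\left(\frac{h_i(S)}4+\frac{\pi_i^2}{h_i(S)}\right)\le\frac{h(S)}4+(1+\xi)\lambda^2t(S).
$$

Every demand set $D$ satisfies $\lambda^2t(D)\le\pi(D)\le h(D)-h(S)+\pi(S)$. Therefore $h(D)\le\frac34h(S)$ implies $t(D)\le(1+\xi)t(S)$.

Start with rational prices $\pi_i\in[\lambda\sqrt{c_i},(1+\xi/8)\lambda\sqrt{c_i}]$, where $\lambda$ is small enough that $\pi(N)\le h(N)/4$. Multiply the prices by $1+\xi/8$ one at a time, in cyclic order, until every positive price exceeds $h(N)$. This takes polynomially many steps, and the prices stay balanced. Maintain a demand set by Lemma 2.1, and list all the sets encountered.

The first set has reward at least $\frac34h(S)$, each step loses at most $\delta$, and the last set has payment zero. Let $T$ be the first set with reward at most $\frac34h(S)$, or the last set if there is none. Then $h(T)\ge\frac34h(S)-\delta$ and $t(T)\le(1+\xi)t(S)$, as required. ∎

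### 3.2 Large Agents

Guessing the large agents is not enough, because the agents added later might destroy their marginal contributions. The exchange property lets us prevent this by screening the later agents one by one.

**Lemma 3.3** (Protecting large agents). *Let $f$ be GS, let $B\subseteq S^\star$, and let $\delta=\max_{i\in S^\star}(f(B+i)-f(B))$. From $B$ and at most $|B|+1$ further guessed agents, one can compute a set $N$ with $S^\star\setminus B\subseteq N\subseteq A\setminus B$ such that*

$$
f(B+i)-f(B)\le\delta\quad(i\in N),\qquad f_j(B\cup T)\ge f_j(S^\star)-\delta\quad(j\in B,\ T\subseteq N).
$$

*Proof.* For $j\in B$, let $\tau_j$ be the maximum of $f(B-j+i)$, where $i$ is in $S^\star\setminus B$ or is nothing. Submodularity gives $\tau_j\le f(B)+\delta-f_j(S^\star)$. Guess the agents that attain $\delta$ and the values $\tau_j$. Let $N$ consist of all $i\notin B$ such that $f(B+i)-f(B)\le\delta$ and $f(B-j+i)\le\tau_j$ for every $j\in B$.

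For $T\subseteq N$, apply (2) with $X=B$, $Y=(B\cup T)-j$ and $x=j$. By monotonicity,

$$
f(B)+f((B\cup T)-j)\le\tau_j+f(B\cup T).
$$

Thus $f_j(B\cup T)\ge f(B)-\tau_j\ge f_j(S^\star)-\delta$. ∎

### 3.3 The Hard Family

Fix a market $(N,h,c,b)$ with $d\ge1$ agents, $k$ classes and $\mathrm{OPT}>0$. Fix $\eta\in(0,1)$ with $1/\eta$ an integer. For a large integer $\ell$, put $L=k\ell/\eta$.

Let $H$ be the direct sum of $L$ copies of $h$. We call its $dL$ elements *ports*. The first $k\ell=\eta L$ copies form the *buffer*.

For each port $p$, create $M$ agents $(p,1),\dots,(p,M)$, where $M$ is specified later. They belong to the class $a$ of $p$ and have cost $c_a/L$. Let $A_a$ be the set of agents of class $a$. A bipartite graph between agents and ports defines a GS reward through (F1). We use two kinds of graphs.

* The reward $f^0$ joins every agent to all ports of his class.
* A *key* $\phi$ assigns an element of $[M]$ to each port. The agents $(p,\phi(p))$ are *planted*. The reward $f^\phi$ joins a planted agent only to $p$ and to the buffer ports of his class. The other agents keep all their edges.

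If $b>0$, we add one agent who contributes $bL$ additively and has the same cost as some other agent. His share is $O(L^{-2})$. The resulting instances have the same type as the market.

**Lemma 3.4** (The gap). *Under $f^0$, every set has utility at most $L\cdot\mathrm{ANON}$. Under any $f^\phi$, some set has utility at least $(1-\eta-o(1))L\cdot\mathrm{OPT}$.*

*Proof.* Take a set $S$ of positive utility under $f^0$, and a set $Q$ of ports attaining its reward. Deleting unmatched agents from the classes $A_a$ does not lower the utility. We may therefore assume that $Q$ has exactly $x_a=|S\cap A_a|$ ports of class $a$. The agents in $S\cap A_a$ have a common marginal contribution $m_a$; put $m_a=0$ if $x_a=0$.

By submodularity, deleting agents from $S$ loses at least the sum of their marginal contributions. So $Q$ maximizes $H(Q')-\sum_am_a|Q'_a|$ over the sets $Q'$ that have $|Q'_a|\le x_a$ ports in each class $a$. By (F2), there are port prices $\pi$ at which $Q$ is a demand set of $H$, and for which $Q$ maximizes $\pi(Q')-\sum_am_a|Q'_a|$ over the same family.

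If $x_a>0$, let $u_a$ be the least price of a class-$a$ port in $Q$. Then $u_a\ge m_a$, and every class-$a$ port outside $Q$ has price at most $u_a$. If $x_a=0$, let $u_a$ be very large. Now reset all class-$a$ prices to $u_a$. This only lowers prices inside $Q$ and raises prices outside $Q$, so $Q$ remains a demand set.

The restriction of $Q$ to a uniformly random copy is thus an anonymous lottery. It has $R=H(Q)/L$ and $P=\sum_ax_ac_a/(Lu_a)\le t(S)$. This proves the first claim.

For the second, let $S^\star$ be optimal in the market. In each copy outside the buffer, hire the planted agents of the ports in $S^\star$. Also hire the additive agent, if present. The reward is at least $(1-\eta)L(b+h(S^\star))$.

If the agent of port $j$ in some copy is absent, the team can fill only ports of $S^\star-j$ in that copy. Adding him at his own port therefore gains at least $h_j(S^\star)$. So the total share is at most $t(S^\star)+O(L^{-2})$. ∎

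Call $S$ *revealing* if, for some class $a$, the set $S\cap A_a$ has size at most $2dL$ and contains more than $\ell$ planted agents.

**Lemma 3.5** (Hiding the key). *If $S$ is not revealing, then $f^\phi(S)=f^0(S)$.*

*Proof.* Clearly $f^\phi\le f^0$. Let $Q$ attain $f^0(S)$. In a class with $|S\cap A_a|>2dL$, the unplanted agents of $S$ suffice to fill all ports. So $Q$ can be matched into $S$, in the graph of $f^0$, using at most $\ell$ planted agents per class. Their partners lie in at most $k\ell$ copies. Permute the copies so that these lie in the buffer. This preserves $H(Q)$ and makes the matching valid for $f^\phi$. ∎

### 3.4 Putting It All Together

*Proof of Theorem 3.1.* **Part 1.** Let $\varepsilon<1/2$ be rational, put $\xi=\varepsilon^2$, and take $k_0$ from Lemma 3.2. The algorithm enumerates all sets $B$ of size less than $K=\lceil e^{k_0/\xi^2}\rceil$, and all guesses in Lemma 3.3. For each, it runs Lemma 3.2 on $N$ with $h(T)=f(B\cup T)-f(B)$. It returns the best of the empty set, the singletons, and the sets $B'\cup T$ with $B'\subseteq B$ and $T$ listed. This takes polynomial time.

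Let $S^\star$ be optimal, and assume $g(S^\star)>0$. Write $F=f(S^\star)$, $m_i=f_i(S^\star)$, $t_i=c_i/m_i$ and $r^\star=1-t(S^\star)$. We bound $r^\star$ by the argument of [FSS26, Lemma 4.2]. If some $m_i\ge(1-\varepsilon)F$, then $g(\{i\})\ge(1-\varepsilon)g(S^\star)$ and we are done. Otherwise,

$$
r^\star F\ge g(S^\star-i)\ge(r^\star+t_i)(F-m_i)
$$

gives $t_i\le r^\star m_i/(\varepsilon F)$. Summing over $i$ gives $1-r^\star\le r^\star/\varepsilon$, so $r^\star\ge\varepsilon/2$.

Order $S^\star$ greedily, with reward increments $\delta_1\ge\delta_2\ge\cdots$, padded with zeros. The increments sum to $F$, and $\sum_{p\le K}1/p\ge k_0/\xi^2$. Hence some $p\le K$ satisfies $p\delta_p\le\xi^2F/k_0$. Let $B$ consist of the first $p-1$ agents, so that $\delta=\delta_p$ in Lemma 3.3.

Apply Lemma 3.2 with $S=S^\star\setminus B$, $b=f(B)$ and $r=1-(1+\xi)\sum_{j\in B}t_j$. Writing $t_h$ for shares under $h$, we have $r-(1+\xi)t_h(S)\ge r^\star-\xi>0$. We obtain $T$ with $t_h(T)\le r$ and

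$$
f(B\cup T)(r-t_h(T))\ge g(S^\star)/\rho(C)-2\xi F.
$$

Starting from $B\cup T$, repeatedly delete an agent $j\in B$ whose current marginal contribution $\mu$ satisfies $(1+\xi)\mu<m_j$. By Lemma 3.3 and submodularity, $\mu\ge m_j-\delta$, so $\mu<\delta/\xi$. The deletions lose at most $|B|\delta/\xi\le\xi F$ in reward.

The remaining set is one of the algorithm's candidates, and it leaves the principal a share of at least $r-t_h(T)$. Its utility is therefore at least

$$
g(S^\star)/\rho(C)-3\xi F\ \ge\ \bigl(1/\rho(C)-6\varepsilon\bigr)g(S^\star).
$$

Rescaling $\varepsilon$ proves part 1.

**Part 2.** Choose a market of type $C$ and $\eta$ such that $(1-2\eta)\mathrm{OPT}>\gamma\cdot\mathrm{ANON}$. Take $M=11dk/\eta$, so that $n=\Theta(\ell)$, and choose $\phi$ uniformly at random. A fixed set is revealing with probability at most

$$
k\binom{2dL}{\ell}M^{-\ell}\le k\left(\frac{2edL}{\ell M}\right)^{\ell}\le k2^{-\ell}.
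$$

By (F2), it suffices to consider value queries. We may assume that the algorithm also queries its output $S$ and all sets $S-i$. Fix its random bits and suppose it makes at most $2^{\ell/2}$ queries. With probability $1-o(1)$, none of the queries it makes on $f^0$ is revealing. In that event its run on $f^\phi$ is the same, and its utility is at most $L\cdot\mathrm{ANON}$.

Utilities never exceed $L(b+h(N))$. So for some key the expected utility is at most $L(\mathrm{ANON}+o(1))$. By Lemma 3.4, the algorithm is not a $\gamma$-approximation.

**Part 3.** We follow the method of [DV12], with the same market and $\eta$. Consider a formula on $\nu$ variables with at most one satisfying assignment. An RP algorithm for satisfiability under this promise implies $\mathsf{NP}=\mathsf{RP}$ [VV86].

Take $\ell=2\nu dk/\eta$ and a prime $M\in[dL,2dL]$. Identify $[M]$ with $\mathbb F_M$, and the ports with distinct field elements, so that agents are points of $\mathbb F_M^2$. Read an assignment as the coefficients of a polynomial of degree less than $\nu$. The evaluations of this polynomial form a key. Let $f=f^\phi$ for the key of the satisfying assignment, and $f=f^0$ if there is none.

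We can evaluate $f(S)$ in polynomial time without knowing which case holds. Given $m$ points, one can efficiently list all polynomials of degree less than $\nu$ that pass through more than $\sqrt{\nu m}$ of them [GuS99]. Do this for each set $S\cap A_a$ of size at most $2dL$. Since $\sqrt{2\nu dL}=\ell$, a revealing set yields the satisfying assignment. If that assignment is found, compute $f^\phi(S)$ by (F2). Otherwise compute $f^0(S)$, which is correct by Lemma 3.5.

This procedure gives a circuit for $f$. Run the $\gamma$-approximation on it and evaluate the output. By Lemma 3.4, the utility is at most $L\cdot\mathrm{ANON}$ if the formula is unsatisfiable. If it is satisfiable, the utility exceeds this by a constant factor with constant probability. ∎

## 4 A Reduction for OXS Rewards

In this section we give an NP-hardness reduction that we use for both identical and heterogeneous costs.

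A *ladder* is a sequence of *layers* $s=1,\dots,K$, each with positive rationals $v_s$, $z_s$ and $c_s$. We require that $v_s$ and $c_s$ are nondecreasing and that $z_s\le v_s$. Its value is

$$
\mathrm{VAL}=\Bigl(\sum_sv_s\Bigr)\Bigl(1-\sum_s\frac{c_s}{v_s}\Bigr).
$$

A *pattern with base $r$* leaves the layers $s<r$ empty and puts each layer $s\ge r$ in one of three states.

| State | Reward | Payment |
|---|---|---|
| empty | $0$ | $0$ |
| native | $v_s$ | $c_s/\min\{v_s,\ v_s-z_s+v_r\}$ |
| outsider | $z_s$ | $c_1/v_r$ |

Let $\mathrm{LAD}$ be the maximum of $R(1-P)$, where $R$ and $P$ are the expected total reward and payment of a distribution over patterns with a common base.

**Theorem 4.1.** *Fix a ladder and $1\le\gamma<\mathrm{VAL}/\mathrm{LAD}$. It is NP-hard to $\gamma$-approximate the optimal contract for explicitly represented OXS instances of type $\{c_1,\dots,c_K\}$. If $z_s=v_s$ for all $s$, this holds even when all edges at a slot have the same weight.*

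Each agent will have a home slot in his own layer, and edges to slots in higher layers. In a yes-instance we can choose a team whose upward edges reach few slots. In a no-instance, the agents who fill any noticeable part of a layer reach almost all higher slots. This lowers the marginal contributions there.

### 4.1 From Label Cover to Contracts with OXS Rewards

A *layered system* consists of a finite set $X$, a map $\mathrm{home}:X\to[L]$, and sets $Z_s(x)\subseteq[L]$ for $s\in[K]$ and $x\in X$. Write $Z_s(X')=\bigcup_{x\in X'}Z_s(x)$. The following lemma is proved in Appendix A.

**Lemma 4.2.** *For every $K$ and $\eta\in(0,1)$, it is NP-hard to distinguish the following layered systems.*

* *Yes: some $X^\star\subseteq X$ has exactly one element with each home in $[L]$, and $|Z_s(X^\star)|\le\eta L$ for all $s$.*
* *No: for all $X'\subseteq X$ and $r<s$, if $|\mathrm{home}(X')|\ge\eta L$ or $|Z_r(X')|\ge\eta L$, then $|Z_s(X')|\ge(1-\eta)L$.*

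**The OXS construction.** The slots are the pairs $(s,y)\in[K]\times[L]$, and the agents are the pairs $(s,x)\in[K]\times X$. Agent $(s,x)$ has cost $c_s/L$ and the following edges:

1. an edge of weight $v_s$ to his home slot $(s,\mathrm{home}(x))$;
2. an edge of weight $z_{s'}$ to $(s',y)$, for every $s'>s$ and $y\in Z_{s'}(x)$.

### 4.2 Putting It All Together

*Proof of Theorem 4.1.* In a yes-instance, hire the agents $(s,x)$ with $x\in X^\star$ and $\mathrm{home}(x)\notin Z_s(X^\star)$. No other hired agent is adjacent to the home slot of such an agent, so his marginal contribution is at least $v_s$. The reward is at least $(1-\eta)L\sum_sv_s$, and the total share is at most $\sum_sc_s/v_s$. The utility is thus at least $(1-\eta)L\cdot\mathrm{VAL}$.

In a no-instance, take a set $S$ of positive utility and a maximum-weight matching for it. If every layer has fewer than $2\eta L$ matched slots, then $g(S)\le2\eta L\sum_sv_s$. Otherwise let $r$ be the first layer with at least that many. Let $X'$ consist of the second coordinates of the agents matched into layer $r$.

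The matched slots of layer $r$ are indexed by elements of $\mathrm{home}(X')\cup Z_r(X')$. Hence $|Z_s(X')|\ge(1-\eta)L$ for all $s>r$. Call a matched slot $(s,y)$ *exceptional* if $s<r$, or if $s>r$ and $y\notin Z_s(X')$. Each layer has at most $2\eta L$ exceptional slots.

Let agent $i$ be matched to a non-exceptional slot $(s,y)$ by an edge of weight $w$. We claim that

$$
f_i(S)\le\min\{w,\ w-z_s+v_r\}.
$$

The bound $w$ is immediate, and it implies the second bound when $s=r$. If $s>r$, some agent matched into layer $r$ has an edge of weight $z_s$ to $(s,y)$. After deleting $i$, move that agent to $(s,y)$. This gains $z_s$ and loses at most $v_r$, which proves the claim.

For each $y\in[L]$, define a pattern with base $r$ as follows. Layer $s$ is empty if $(s,y)$ is unmatched or exceptional. Otherwise it is native if the slot is matched by a home edge, and outsider if not. For uniformly random $y$, we get $P\le t(S)<1$ and $f(S)\le L(R+2\eta\sum_sv_s)$. Therefore

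$$
g(S)\le L\Bigl(\mathrm{LAD}+2\eta\sum_sv_s\Bigr).
$$

For small $\eta$, a $\gamma$-approximation distinguishes the two cases. ∎

## 5 Identical Costs

**Theorem 5.1.** *We have $\rho(\{1\})=\rho_{\rm eq}>1$. Every factor $1\le\gamma<\rho_{\rm eq}$ is NP-hard for explicitly represented OXS rewards with identical costs, even when all edges at a slot have the same weight.*

We show that additive markets are extremal, describe them by convex curves, and find the best curves.

### 5.1 From Markets to Curves

Consider a market with common cost $c>0$. Let $\Phi$ be the concave envelope of $j\mapsto\max_{|S|=j}h(S)$ on $[0,|N|]$. Its increments are $d_j=\Phi(j)-\Phi(j-1)$. Let $J$ be the number of positive increments.

At a uniform price $\pi$, the possible expected sizes $u$ of a lottery are exactly the maximizers of $\Phi(u)-\pi u$, and the reward is then $\Phi(u)$. The largest price that supports $u>0$ is $d_{\lceil u\rceil}$. Hence

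$$
\mathrm{ANON}=\sup_{0\le u\le J}(b+\Phi(u))\left(1-\frac{cu}{d_{\lceil u\rceil}}\right), \tag{3}
$$

where the term for $u=0$ is $b$.

Suppose that $j$ members of a set $S$ have marginal contributions greater than $\pi$. By submodularity and Lemma 2.1, every demand set at price $\pi$ has size at least $j$, so $d_j>\pi$. Thus the $j$th largest marginal contribution in any set is at most $d_j$, and

$$
\mathrm{OPT}\le\max_{0\le j\le J}(b+\Phi(j))\Bigl(1-\sum_{i\le j}\frac c{d_i}\Bigr). \tag{4}
$$

Define a nondecreasing step function $y$. It equals $0$ on $[0,b]$, and then equals $\sqrt c/d_j$ on consecutive left-open intervals of lengths $d_1,\dots,d_J$. Put

$$
s(x)=\int_0^xy,\qquad \tau(x)=\int_0^xy^2.
$$

With the substitution $x=b+\Phi(u)$, (3) and (4) become

$$
\mathrm{ANON}=\sup_x\,x\bigl(1-s(x)y(x)\bigr),\qquad \mathrm{OPT}\le\max_x\,x\bigl(1-\tau(x)\bigr). \tag{5}
$$

### 5.2 The Extremal Curves

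Fix $\alpha\in(1,2)$. The function $\psi_\alpha(x)-(x-1)^2$ is positive at $\alpha$ and has derivative $-2(x-1)^2/x$. So $\beta$ in (1) is well defined. Let

$$
s_\alpha(x)=\begin{cases}x\sqrt{\alpha-1}/\alpha,&0\le x\le\alpha,\\ \sqrt{\psi_\alpha(x)},&\alpha\le x\le\beta,\\ \beta-2+x/\beta,&x\ge\beta.\end{cases}
$$

Write $y_\alpha=s_\alpha'$ and $\tau_\alpha(x)=\int_0^xy_\alpha^2$.

**Lemma 5.2** (Feasibility). *The function $y_\alpha$ is positive, continuous and nondecreasing, and $x(1-s_\alpha(x)y_\alpha(x))\le1$ for all $x$. The maximum of $x(1-\tau_\alpha(x))$ exceeds $1$ and equals the expression under the supremum in (1).*

*Proof.* The values and derivatives of the three pieces agree at $\alpha$ and at $\beta$. On $[\alpha,\beta]$ we have $s_\alpha y_\alpha=1-1/x$ and $s_\alpha\ge x-1$, so $y_\alpha\le1/x$. Differentiating the identity gives $s_\alpha y_\alpha'=1/x^2-y_\alpha^2\ge0$.

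On the first piece, $x(1-s_\alpha y_\alpha)$ equals $x-x^2(\alpha-1)/\alpha^2$, which increases to $1$ because $\alpha<2$. On the second it equals $1$. On the third it equals $1-(1-x/\beta)^2$.

The derivative of $x(1-\tau_\alpha(x))$ is $1-\tau_\alpha-xy_\alpha^2$, which is decreasing. It is positive at $\beta$, since $\tau_\alpha(\beta)<s_\alpha(\beta)y_\alpha(\beta)=1-1/\beta$. So the maximum lies on the third piece, where the function is quadratic. Its value is $\frac14\bigl(1+\beta(1-\tau_\alpha(\beta))\bigr)^2>1$. Finally,

$$
\tau_\alpha(\beta)=1-\frac1\alpha+\int_\alpha^\beta\frac{(1-1/x)^2}{\psi_\alpha(x)}\,dx. \qquad ∎
$$

**Lemma 5.3** (Optimality). *Let $y\ge0$ be nondecreasing on $[0,R]$, with $s$ and $\tau$ as above. If $x(1-s(x)y(x))<1$ for all $x$, then $R(1-\tau(R))\le\rho_{\rm eq}$.*

*Proof.* We may assume $R(1-\tau(R))>1$. By Cauchy–Schwarz, $s(R)^2\le R\tau(R)<R-1$. The hypothesis gives $s(1)>0$ and, almost everywhere,

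$$
(s^2)'\ge2(1-1/x). \tag{6}
$$

Let $x_0$ be the first point of $[1,R]$ with $s(x_0)=x_0-1$, or $x_0=R$ if there is none. Then $x_0>1$ and $s(x_0)\ge x_0-1$.

We also have $s(x_0)^2<x_0-1$. This is clear if $x_0=R$. Otherwise its failure would force $x_0\ge2$, and (6) would then give $s(R)^2\ge R-1$. Thus

$$
(x_0-1)^2\le s(x_0)^2<x_0-1,
$$

and in particular $x_0<2$.

As $\alpha$ moves from $1$ to $x_0$, the number $\psi_\alpha(x_0)$ moves continuously from below $(x_0-1)^2$ to $x_0-1$. Choose $\alpha\in(1,x_0)$ with $\psi_\alpha(x_0)=s(x_0)^2$. Then $x_0\le\beta$, with equality if $x_0<R$.

Integrating (6) backward from $x_0$ gives $s\le s_\alpha$ on $[\alpha,x_0]$. Convexity of $s$ extends this to $[0,\alpha]$. The two curves agree at $0$ and at $x_0$, so integration by parts gives

$$
\tau(x_0)-\tau_\alpha(x_0)\ge2\int_0^{x_0}y_\alpha(y-y_\alpha)\,dx=2\int_0^{x_0}(s_\alpha-s)\,y_\alpha'\,dx\ge0.
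$$

If $x_0<R$, the hypothesis at $x_0=\beta$ gives $y(\beta)\ge1/\beta$, so $y\ge y_\alpha$ on $[x_0,R]$. In both cases $\tau(R)\ge\tau_\alpha(R)$, and Lemma 5.2 completes the proof. ∎

### 5.3 Putting It All Together

*Proof of Theorem 5.1.* Scale any market of type $\{1\}$ so that $\mathrm{ANON}$ is less than $1$ and arbitrarily close to it. By (5) and Lemma 5.3, $\mathrm{OPT}\le\rho_{\rm eq}$. Hence $\rho(\{1\})\le\rho_{\rm eq}$.

Conversely, fix $\alpha$ and let $R$ maximize $x(1-\tau_\alpha(x))$. Cut $[0,R]$ into $K$ intervals, on each of which $s_\alpha$ increases by $\sqrt c:=s_\alpha(R)/K$. Their lengths satisfy $d_1\ge\dots\ge d_K$. Consider the additive market with these values, common cost $c$, and $b=0$.

Its step function is the average of $y_\alpha$ on each interval, so it converges uniformly to $y_\alpha$ as $K\to\infty$. Therefore $\mathrm{ANON}\le1+o(1)$, while hiring everyone gives utility $R(1-\tau_\alpha(R))-o(1)$. Both quantities are continuous in $c$ and the $d_j$, so we may make these numbers rational. Taking the supremum over $\alpha$ gives $\rho(\{1\})\ge\rho_{\rm eq}$.

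For NP-hardness, use the ladder with $v_s=z_s=d_{K+1-s}$ and $c_s=c$. Its value $\mathrm{VAL}$ is the utility of hiring everyone. Consider a distribution over patterns with base $r$, with $u>0$ nonempty layers in expectation. Its reward is at most $\Phi(u)$. Since $u\le K+1-r$, its payment is $cu/v_r\ge cu/d_{\lceil u\rceil}$. By (3), $\mathrm{LAD}\le\mathrm{ANON}$, and Theorem 4.1 applies. ∎

## 6 Heterogeneous Costs

**Theorem 6.1.** *Let $C$ be a cost set.*

1. *Suppose $C$ contains $k$ positive numbers with consecutive ratios at least $100$. Then $\rho(C)\ge4/3-2^{1-k}$. For $k\ge3$, this factor is NP-hard for explicitly represented OXS instances of type $C$.*
2. *Always $\rho(C)\le4/3$. If $|C|\le k$, then $\rho(C)\le4/3-20^{-k}$. If $C$ has spread $\kappa<\infty$, then $\rho(C)\le4/3-1/(400\sqrt\kappa)$.*

If $C$ has infinite spread, part 1 applies for every $k$. For $C=[1,\kappa]\cap\mathbb Q$, it applies with $k=1+\lfloor\log_{100}\kappa\rfloor$ and gives $\rho(C)\ge4/3-2\kappa^{-0.15}$. So the theorem implies Main Theorem 3.

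### 6.1 A Geometric Ladder

Let $\gamma_1<\dots<\gamma_k$ be the numbers in part 1. For a small $\varepsilon>0$, choose positive rationals $w_k,w_{k-1},\dots,w_1$ with $w_{j+1}\ge10w_j$ and $w_j^2\le\gamma_j\le(1+\varepsilon)w_j^2$. Put $W_j=2^{j-1}W_1$, where $W_1>0$ is chosen to make every $W_j/w_j$ an integer. Let $W=\sum_jW_j=(2^k-1)W_1$.

*Level $j$* of the ladder consists of $W_j/w_j$ layers, each with

$$
v_s=w_j,\qquad z_s=w_j/2,\qquad c_s=\gamma_j/(4W).
$$

**Lemma 6.2.** *For small $\varepsilon$, this ladder has $\mathrm{VAL}/\mathrm{LAD}>4/3-2^{1-k}$.*

*Proof.* Directly, $\mathrm{VAL}\ge(3-\varepsilon)W/4$. We bound $R-WP$ for a pattern whose base lies in level $i$.

A native layer of level $j\ge i$ contributes at most $w_j-w_j^2/(4u)$, where $u=\min\{w_j,\,w_j/2+w_i\}$. This equals $3w_i/4$ if $j=i$, and is always at most $u$ by AM–GM. An outsider layer contributes at most $w_j/2$. Hence

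$$
R-WP\le\frac34W_i+\sum_{j>i}W_j\left(\frac12+10^{i-j}\right)\le W_i+\frac12\sum_{j>i}W_j=\frac{W+W_1}2.
$$

The same bound holds in expectation. Maximizing $R(1-P)$ subject to it gives $\mathrm{LAD}\le(3W+W_1)^2/(16W)$. As $\varepsilon\to0$, our lower bound on the ratio tends to

$$
\frac43\left(1+\frac1{3(2^k-1)}\right)^{-2}\ge\frac43-\frac8{9(2^k-1)}>\frac43-2^{1-k}.\qquad ∎
$$

### 6.2 Shifted Square-Root Prices

To get below $4/3$, we add a common shift to square-root prices. The shift saves a fixed amount on every hired agent, and Lemma 2.1 guarantees that many agents are hired.

Fix a market and a set $S$ with $t(S)<\infty$. Write $q_i=\sqrt{c_i}$ and $m_i=h_i(S)$. Let $a_i$ be the increment of $h$ at $i$ along a fixed ordering of $S$. Then $\sum_{i\in S}a_i=h(S)$. By submodularity, $a_i\ge m_i$, and $h(T)\ge\sum_{i\in T}a_i$ for all $T\subseteq S$.

**Lemma 6.3.** *For every $q\ge0$, there is an anonymous lottery with payment at most $t(S)$ and reward at least*

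$$
R_q=\sum_{i\in S:\ q_i\ge q}a_i\left(\frac34+\frac q{25q_i}\right),
$$

*where $q/q_i$ is read as $1$ if $q=q_i=0$.*

*Proof.* Put $\theta=q/8$ and $T=\{i\in S:q_i\ge q\}$. Give all agents with $q_i<q$ a prohibitive price. Give the others the price $\pi_i=\lambda(q_i+\theta)$, where $\lambda>0$. For a demand set $D$, write $P(D)=\sum_{i\in D}c_i/\pi_i$. We first show that

$$
h(D)-\lambda^2P(D)+\lambda^2t(S)\ge R_q. \tag{7}
$$

For $q_i\ge8\theta$ we have $\lambda^2c_i/\pi_i\le\pi_i-\frac{17}9\lambda\theta$. Optimality of $D$ gives $h(D)-\pi(D)\ge\sum_{i\in T}(a_i-\pi_i)^+$. Lemma 2.1 gives $|D|\ge|\{i\in T:m_i>\pi_i\}|$. So the left side of (7) is at least $\sum_{i\in T}E_i$, where

$$
E_i=(a_i-\pi_i)^++\tfrac{17}9\lambda\theta\,\mathbf 1[m_i>\pi_i]+\lambda^2q_i^2/m_i.
$$

If $q_i=0$, then $E_i=a_i$, which suffices. Otherwise put $\omega=\theta/q_i\le1/8$. We must show $E_i/a_i\ge\frac34+\frac8{25}\omega$.

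If $m_i>\pi_i$, put $x=\lambda q_i/a_i$. Then

$$
E_i/a_i\ge1-\left(1-\tfrac89\omega\right)x+x^2\ge1-\tfrac14\left(1-\tfrac89\omega\right)^2\ge\tfrac34+\tfrac8{25}\omega.
$$

If $m_i\le\pi_i$, put $\mu=\min\{a_i,\pi_i\}\ge m_i$. Since $\lambda q_i\ge\frac89\pi_i\ge\frac89\mu$,

$$
E_i\ge a_i-\mu+\tfrac{64}{81}\mu\ge\tfrac{64}{81}a_i\ge\left(\tfrac34+\tfrac1{25}\right)a_i.
$$

This proves (7).

Let $\Lambda_-$ be the set of $\lambda>0$ at which some demand set has $P(D)\le t(S)$. Define $\Lambda_+$ in the same way with $P(D)\ge t(S)$. Both sets are closed in $(0,\infty)$, and together they cover it. All large $\lambda$ lie in $\Lambda_-$.

If the two sets intersect, mixing two demand sets at a common $\lambda$ gives payment exactly $t(S)$. By (7), the reward is at least $R_q$. Otherwise $\Lambda_+$ is empty, by connectedness. Since $h$ takes finitely many values, (7) then shows that any demand set at a sufficiently small $\lambda$ works. ∎

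### 6.3 Putting It All Together

*Proof of Theorem 6.1.* **Part 1.** NP-hardness follows from Lemma 6.2 and Theorem 4.1.

To bound $\rho(C)$, build a market with $b=0$ and one block of agents for each layer of the ladder. A block of level $j$ has a native agent of value $w_j$ and cost $\gamma_j/(4W)$. For each $i<j$, it also has an outsider of value $w_j/2$ and cost $\gamma_i/(4W)$. The reward is the sum over blocks of the largest value hired in the block. This function is OXS, and hiring the natives shows that $\mathrm{OPT}\ge\mathrm{VAL}$.

Take an anonymous lottery with finite payment. Hired agents have positive prices, so at most one is hired in each block. Let $r$ be the first layer used with positive probability. An agent hired there has price at most $v_r$, and his class has an outsider in every block of a higher level.

Consequently, an agent of value $w$ hired in layer $s$ of a higher level has price at most $\min\{w,\,w-z_s+v_r\}$. The same bound holds in the level of $r$, where the minimum is $w$. Each demand set therefore has the reward of a pattern with base $r$, and at least its payment. Hence $\mathrm{ANON}\le\mathrm{LAD}$, and Lemma 6.2 gives the claim.

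**Part 2.** Apply Lemma 6.3 to an optimal set $S$ of a market with $\mathrm{OPT}>0$, and write $F=h(S)$. If some $R_q\ge(\frac34+\zeta)F$ with $0\le\zeta\le\frac14$, then

$$
\mathrm{OPT}/\mathrm{ANON}\le\left(\tfrac34+\zeta\right)^{-1}\le\tfrac43-\tfrac43\zeta.
$$

Taking $q=0$ gives $\rho(C)\le4/3$. Let $G\ge0$ be the maximum of $R_q-\frac34F$ over $q\in\{0\}\cup\{q_i:i\in S\}$.

Suppose $|C|\le k$. Order the classes that meet $S$ by increasing cost, and let $F_j$ be the sum of $a_i$ over the first $j$ classes. Taking $q$ from class $j$ gives

$$
G\ge\tfrac1{25}(F_j-F_{j-1})-\tfrac34F_{j-1}.
$$

So $F_j\le20F_{j-1}+25G$, and $F\le\frac{25}{19}20^kG$. We may take $\zeta=\frac{19}{25}20^{-k}$, which gives $\rho(C)\le4/3-20^{-k}$.

Finally, suppose the spread is $\kappa$. Let $F^0$ be the sum of $a_i$ over the zero-cost members of $S$. Taking $q=0$ gives $G\ge F^0/25$. Taking the least positive $q_i$ in $S$ gives

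$$
G\ge\frac{F-F^0}{25\sqrt\kappa}-\frac34F^0,
$$

and this is trivial if there is no such $q_i$. Adding twenty times the first inequality to the second yields $21G\ge F/(25\sqrt\kappa)$. We may take $\zeta=1/(525\sqrt\kappa)$, which gives $\rho(C)\le4/3-1/(400\sqrt\kappa)$. ∎

## Appendix A: Deferred Proof from Section 4

*Proof of Lemma 4.2.* A Label Cover instance is a bipartite graph with edge set $E$, an alphabet $\Sigma$, and a set of allowed label pairs for each edge. For every $\zeta>0$, there is a constant alphabet size for which the following is NP-hard [ALMSS98, Raz98]: distinguish satisfiable instances from those in which every labeling satisfies at most a $\zeta$ fraction of the edges.

Take $D=\lceil\eta^{-2}\rceil$ and $\zeta=\eta^3/(32D^{2K+2})$. By adding unused labels, assume $|\Sigma|=mD^{K+1}$ for a constant integer $m$.

Let $\Omega$ be the set of triples consisting of an edge, one of its endpoints, and a label. Each triple represents a vertex–label pair. Identify $[L]$ with $E\times\Omega^{mD^K}$, which has polynomial size.

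An element $x\in X$ consists of a home $(e,\omega)\in[L]$ and an allowed label pair for $e$. It thus specifies two vertex–label pairs. Let $Z_s(x)$ contain $(e',\omega')$ if one of the first $mD^s$ entries of $\omega'$ represents one of these two pairs.

A set $X'\subseteq X$ gives each vertex a list of labels. Let $\mu$ be the mean list size at a random endpoint of a random edge. Then

$$
\frac{|Z_s(X')|}L=1-\left(1-\frac\mu{|\Sigma|}\right)^{mD^s}. \tag{8}
$$

If the instance is satisfiable, let $X^\star$ consist of the elements that agree with a fixed satisfying labeling. There is exactly one with each home, and $\mu=1$. So (8) is at most $mD^K/|\Sigma|=1/D\le\eta$.

Now suppose every labeling satisfies at most a $\zeta$ fraction of the edges, and let $r<s$. If $|Z_r(X')|\ge\eta L$, then (8) gives $|Z_s(X')|/L\ge1-(1-\eta)^D\ge1-\eta$.

If $|\mathrm{home}(X')|\ge\eta L$, then at least an $\eta$ fraction of the edges have an allowed pair in the lists of their endpoints. We apply the standard list-decoding argument. By Markov's inequality, at most an $\eta/2$ fraction of the edges have an endpoint whose list is longer than $4\mu/\eta$. Choosing a random label from each nonempty list therefore satisfies at least an $\eta^3/(32\mu^2)$ fraction of the edges in expectation. Hence $\mu\ge D^{K+1}$, and (8) is at least $1-e^{-D}\ge1-\eta$. ∎
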